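\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\umdim}{\overline{\mathrm{mdim}}}
\newcommand{\lmdim}{\underline{\mathrm{mdim}}}

\begin{document}

\title[A direct proof of the variational principle]{A direct proof of the variational principle for the mean quantization dimension}
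\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvalho and Pessil proved that the metric mean dimension of a dynamical system is the largest mean quantization dimension of its invariant measures. Their proof depends on earlier variational principles that come from the entropy theory of open covers. We give an elementary proof of their full theorem. It starts from one lemma, which bounds the cost of describing an orbit by a Birkhoff sum, and it uses neither the local variational principle, nor Shapira's theorems, nor the Shannon--McMillan--Breiman theorem. One argument, and one maximizing measure, serve for the upper and lower dimensions and for all the Wasserstein and L\'evy--Prokhorov distances.
\end{abstract}

\maketitle

\section{Introduction}

Consider a homeomorphism $T$ of a compact metric space $(X,d)$. We write $\cP(X)\supset\cP_T(X)\supset\cE_T(X)$ for the Borel probability measures, the invariant ones and the ergodic ones, always with the weak$^*$ topology.

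The metric mean dimension of E.~Lindenstrauss and B.~Weiss \cite{LW} compares the topological entropy at scale $\ep$ with $\log(1/\ep)$. E.~Lindenstrauss and M.~Tsukamoto \cite{LT} expressed it through rate distortion functions, and similar formulas were then found for other measure-theoretic $\ep$-entropies \cite{VV,GS,Wang,Shi,Shi26}. R.~Yang, E.~Chen and X.~Zhou \cite{YCZ} treated a family $\cD$ of ten such entropies $F(\mu,\ep)$ together (see Section~\ref{se:entropies}). They proved that, for ergodic $\mu$, the upper and lower limits of $F(\mu,\ep)/\log(1/\ep)$ are the same for all $F\in\cD$, and that
\begin{equation}\label{eq:old}
\umdim_M(X,d,T)=\limsup_{\ep\to0^+}\ \sup_{\mu\in\cE_T(X)}\frac{F(\mu,\ep)}{\log(1/\ep)}.
\end{equation}
Here the measure may change with the scale, and in general the limit and the supremum cannot be exchanged (see \cite[Section VIII]{LT} and \cite{CP}). M.~Carvalho and G.~Pessil \cite{CP} discovered that the exchange is valid for the dynamical quantization numbers, and that the supremum is then attained.

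Their proof compares quantization numbers with Katok entropies, quotes the two results of \cite{YCZ} just mentioned, and applies an abstract exchange theorem. Most of the difficulty lies in the quoted results. These rest on the local variational principle for open covers \cite{Rom,GW}, on U.~Shapira's theorems on the entropy of covers \cite{Sha}, whose proof combines Rokhlin towers of many different heights, on the Shannon--McMillan--Breiman theorem, and on the inequalities of \cite{Wang}.

We prove the theorem of Carvalho and Pessil without any of these results. The two variational principles in it need only Birkhoff's theorem and the compactness and convexity of $\cP_T(X)$. The comparison with the family $\cD$ is also proved here. For two members of $\cD$ it needs a further textbook tool: Rokhlin's lemma for one, and the basic rules of mutual information for the other.

\section{Main results}

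The standard notation used in this section is recalled in Section~\ref{se:def}.

\subsection{Dynamical quantization}
Let $D$ be a Wasserstein distance $W_p$, $1\le p<\infty$, or the L\'evy--Prokhorov distance $LP$, and let $D_n$ be the same distance built from the Bowen metric $d_n$. For $\mu\in\cP(X)$, let $Q_{\mu,D_n}(\ep)$ be the smallest cardinality of a set carrying some $\nu\in\cP(X)$ with $D_n(\mu,\nu)<\ep$. Following \cite{BB,CP}, put
\[
\overline Q_\mu(D,\ep)=\limsup_{n\to\infty}\frac{\log Q_{\mu,D_n}(\ep)}{n},\qquad
\underline Q_\mu(D,\ep)=\liminf_{n\to\infty}\frac{\log Q_{\mu,D_n}(\ep)}{n}.
\]
The \emph{mean quantization dimensions} $\umdim_Q(D,\mu)$ and $\lmdim_Q(D,\mu)$ are the upper and lower limits of $\overline Q_\mu(D,\ep)/\log(1/\ep)$ as $\ep\to0^+$.

\begin{maintheorem}[Carvalho--Pessil \cite{CP}]\label{thm:main}
Let $T$ be a homeomorphism of a compact metric space $(X,d)$, let $D\in\{W_p\colon 1\le p<\infty\}\cup\{LP\}$, and let $Q$ denote either $\overline Q$ or $\underline Q$.
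\begin{itemize}
\item[$(a)$] If $\mu\in\cE_T(X)$ and $F\in\cD$, then
\[
\umdim_Q(D,\mu)=\limsup_{\ep\to0^+}\frac{F(\mu,\ep)}{\log(1/\ep)}.
\]
\item[$(b)$] With the supremum inside the limit,
\[
\umdim_M(X,d,T)=\limsup_{\ep\to0^+}\sup_{\mu\in\cE_T(X)}\frac{Q_\mu(D,\ep)}{\log(1/\ep)}
=\limsup_{\ep\to0^+}\sup_{\mu\in\cP_T(X)}\frac{Q_\mu(D,\ep)}{\log(1/\ep)}.
\]
\item[$(c)$] With the order exchanged,
\[
\umdim_M(X,d,T)=\max_{\mu\in\cP_T(X)}\umdim_Q(D,\mu)
=\max_{\mu\in\cP_T(X)}\limsup_{\ep\to0^+}\frac{Q_\mu(D,\ep)}{\log(1/\ep)}.
\]
\item[$(d)$] If $T$ has more than one invariant probability measure, then uncountably many measures attain the maxima in $(c)$.
\end{itemize}
All four items remain true with the lower dimensions and $\liminf_{\ep\to0^+}$.
\end{maintheorem}

The proof gives a dense subset of $\cP_T(X)$ whose elements are maximizing for every $D$ and for both dimensions at once. It uses the invertibility of $T$ only in item $(a)$, for the R\'enyi entropy.

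\subsection{Main property}
Fix a scale $r>0$. The sequences that $r$-shadow the first $n$ iterates of $x$ form the box
\[
\Omega_n(x,r)=B(x,r)\times B(Tx,r)\times\dots\times B(T^{n-1}x,r)\subset X^n,
\]
where the balls are open.

\begin{definition}
The \emph{cost} of $\nu\in\cP(X^n)$ at scale $r$ is the function $\ell_\nu\colon X\to[0,\infty]$ given by $\ell_\nu(x)=-\log\nu(\Omega_n(x,r))$. The \emph{rate} of $\mu\in\cP_T(X)$ is
\[
R_\mu(r)=\inf\Big\{\frac1n\int\ell_\nu\,d\mu\ \colon\ n\ge1,\ \nu\in\cP(X^n)\Big\}.
\]
\end{definition}

The rate is non-increasing in $r$. Since $\nu$ need not be carried by true orbits, we may take both products and averages of such measures without changing the scale. These two operations lead to the next theorem, from which Theorem~\ref{thm:main} will be deduced. In it, $S$ counts separated points, $h_r$ is the topological entropy at scale $r$, $X_{n,V}$ is the set of points whose $n$th empirical measure lies in $V$, and $B_n(E,r)$ is the open $r$-neighborhood of $E$ in the metric $d_n$.

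\begin{maintheorem}\label{thm:rate}
Let $T\colon X\to X$ be continuous and let $r>0$.
\begin{itemize}
\item[$(a)$] If $\mu\in\cP_T(X)$ and $s>R_\mu(r)$, then there are an open neighborhood $V\subset\cP(X)$ of $\mu$ and $C\ge1$ such that $S(X_{n,V},n,2r)\le Ce^{ns}$ for all $n$.
\item[$(b)$] If $\mu\in\cE_T(X)$ and $t<R_\mu(r)$, then
\[
\lim_{n\to\infty}\ \sup\big\{\mu(B_n(E,r))\colon E\subset X,\ \#E\le e^{nt}\big\}=0.
\]
\item[$(c)$] Some $\mu\in\cE_T(X)$ satisfies $R_\mu(r)\ge h_{2r}$.
\end{itemize}
\end{maintheorem}

\subsection{Relation to earlier work}
The rate turns out to be the $L^\infty$ rate distortion function (Subsection~\ref{sse:ergodic}). Hence, up to constant factors in the scale, the statements in Theorem~\ref{thm:rate} are close to results of \cite{LT,GS,Wang,Sha,YCZ}, and item $(b)$ is a strong converse in the sense of source coding \cite{Kie}. Our contribution is their short common proof, and the resulting route to Theorem~\ref{thm:main}.

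Several ingredients are borrowed. The use of $\ell_\nu$ as a code length, and of mixtures of the measures $\nu$, comes from lossy data compression; see I.~Kontoyiannis and J.~Zhang \cite{KZ}. Averaging over the offsets of a block decomposition is M.~Misiurewicz's device \cite{Mis}, and sorting orbits by their empirical measures follows C.-E.~Pfister and W.~Sullivan \cite{PS}. Summing measures from different scales with polynomial weights is the idea of \cite{CP}, with a static precursor in the work of P.~Berger and J.~Bochi \cite{BB}. The covering comparisons in Subsection~\ref{sse:ergodic} are of the usual kind (compare \cite{Shi,YCZ,CP}), and the partition built there from a single tower is adapted from \cite[Theorem 4.4]{Sha}.

\subsection{Organization of the paper}
Sections~\ref{se:def} and~\ref{se:entropies} contain the definitions and the textbook facts that we use. Theorem~\ref{thm:rate} is proved in Section~\ref{se:rate} and Theorem~\ref{thm:main} in Section~\ref{se:main}. Section~\ref{se:entropies} and Subsection~\ref{sse:ergodic} are needed only for Theorem~\ref{thm:main}$(a)$.

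\section{Basic definitions}\label{se:def}

\subsection{Bowen metrics and metric mean dimension}
Put $d_n(x,y)=\max_{0\le j<n}d(T^jx,T^jy)$. Let $B_n(x,r)$ be the open $d_n$-ball, and let $B_n(E,r)=\bigcup_{x\in E}B_n(x,r)$. A set is \emph{$(n,r)$-separated} if its distinct points are at $d_n$-distance greater than $r$. For $Z\subset X$, let $S(Z,n,r)$ be the largest cardinality of such a subset of $Z$. The closed $d_n$-balls of radius $r$ around a subset of this cardinality cover $Z$. The quantity
\[
h_r=\limsup_{n\to\infty}\frac1n\log S(X,n,r)
\]
is non-increasing in $r$. The \emph{metric mean dimensions} $\umdim_M(X,d,T)$ and $\lmdim_M(X,d,T)$ are the upper and lower limits of $h_\ep/\log(1/\ep)$ as $\ep\to0^+$. Limits of this form do not change if $\ep$ is multiplied by a positive constant in the numerator.

\subsection{Invariant and empirical measures}
Let $\Delta_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{T^jx}$ and, for $V\subset\cP(X)$, let $X_{n,V}=\{x\colon\Delta_n(x)\in V\}$. For a function $\varphi$, write $\varphi_n=\sum_{j=0}^{n-1}\varphi\circ T^j$. We use three classical facts.
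\begin{itemize}
\item The set $\cP_T(X)$ is nonempty, compact and convex, and its extreme points are the ergodic measures. If $n_i\to\infty$ and $x_i\in X$, every limit point of $\Delta_{n_i}(x_i)$ is invariant \cite[Chapter 6]{Wa}.
\item (Birkhoff) If $\mu$ is ergodic and $\varphi\in L^1(\mu)$, then $\varphi_n/n\to\int\varphi\,d\mu$ almost everywhere and in $L^1(\mu)$. In particular, $\Delta_n(x)\to\mu$ for almost every $x$ \cite[Chapters 1 and 6]{Wa}.
\item (Bauer) A convex upper semicontinuous function on a nonempty compact convex subset of a locally convex Hausdorff space attains its maximum at an extreme point \cite[Chapter 7]{AB}.
\end{itemize}

\subsection{The metrics $W_p$ and $LP$}
For $D=W_p$, the distance $D_n(\mu,\nu)$ is the infimum of $\|d_n\|_{L^p(\pi)}$ over the couplings $\pi$ of $\mu$ and $\nu$. For $D=LP$, it is the infimum of the $\rho>0$ such that
\[
\nu(Y)\le\mu(B_n(Y,\rho))+\rho\quad\text{and}\quad\mu(Y)\le\nu(B_n(Y,\rho))+\rho
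\]
for all Borel sets $Y$. We set $p=1$ in this case. The next lemma is all we need to know about $D$.

\begin{lemma}\label{le:D}
Let $\mu\in\cP(X)$, let $E\subset X$ be finite and nonempty, let $0<r\le1$, and put $\delta=\mu(X\setminus B_n(E,r))$. Then
\[
\delta r\ \le\inf_{\nu\in\cP(E)}D_n(\mu,\nu)\ \le\ r+(1+\diam X)\,\delta^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $\nu\in\cP(E)$. Every coupling moves mass at least $\delta$ over a distance at least $r$, which gives the lower bound for $W_p$. If $0<\rho<\delta r$, then $\mu(B_n(E,\rho))+\rho\le1-\delta+\rho<1=\nu(E)$, which gives it for $LP$.

Now let $\nu$ be the image of $\mu$ under a Borel map sending each point to a $d_n$-nearest point of $E$. This map moves points by less than $r$ outside a set of measure $\delta$. So $D_n(\mu,\nu)$ is at most $r+\delta^{1/p}\diam X$ for $W_p$, and at most $\max\{r,\delta\}$ for $LP$.
\end{proof}

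\section{Measure-theoretic $\ep$-entropies}\label{se:entropies}

The family $\cD$ of \cite{YCZ,CP} consists of the following functions of $\mu$ and $\ep$, where $\delta\in(0,1)$ is arbitrary. For a finite cover or partition $\cU$, we write $\cU^n=\bigvee_{j=0}^{n-1}T^{-j}\cU$, and $\diam\cU$ is the largest diameter of a member of $\cU$.

\subsection{Katok and Shapira entropies}
Let $N_n$ be the least number of balls $B_n(x,\ep)$ whose union has measure greater than $1-\delta$. The upper and lower limits of $\frac1n\log N_n$ are the Katok entropies $\overline h^K_\mu(\ep,\delta)$ and $\underline h^K_\mu(\ep,\delta)$. Their limits as $\delta\to0^+$ are $\overline h^K_\mu(\ep)$ and $\underline h^K_\mu(\ep)$.

For the Shapira entropy $h^S_\mu(\ep,\delta)$, count members of $\cU^n$ instead of balls, take the exponential growth rate, and then take the infimum over the finite open covers $\cU$ with $\diam\cU\le\ep$. Our estimates apply to both the upper and the lower growth rate.

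\subsection{Brin--Katok and Pfister--Sullivan entropies}
These are
\[
\overline h^{BK}_\mu(\ep)=\int\limsup_{n\to\infty}\frac{-\log\mu(B_n(x,\ep))}{n}\,d\mu(x),\qquad
PS_\mu(T,\ep)=\inf_V\limsup_{n\to\infty}\frac{\log S(X_{n,V},n,\ep)}{n},
\]
where $V$ runs over the open neighborhoods of $\mu$ in $\cP(X)$.

\subsection{Packing entropy}
For $Z\subset X$ and $b\ge0$, let $\Pi^b(Z)=\lim_{N\to\infty}\sup\sum_ie^{-bn_i}$. The supremum is over the at most countable disjoint families of closed balls $\{y\colon d_{n_i}(x_i,y)\le\ep\}$ with $x_i\in Z$ and $n_i\ge N$. The packing entropy $\cP_\mu(T,d,\ep)$ is the limit as $\delta\to0^+$ of the infimum of those $b$ for which
\[
\inf\Big\{\sum_{k\ge1}\Pi^b(Z_k)\ \colon\ \mu\Big(\bigcup_{k\ge1}Z_k\Big)\ge1-\delta\Big\}=0.
\]

\subsection{R\'enyi entropy}
This is $\inf_{\diam P\le\ep}h_\mu(P)$, where $P$ runs over finite Borel partitions, $h_\mu(P)=\lim_n\frac1nH_\mu(P^n)$, and $H_\mu$ is the Shannon entropy. For it we use Rokhlin's lemma \cite[Chapter 2]{EW}: if $T$ is invertible and $\mu$ is ergodic without atoms, then for all $n\ge1$ and $\delta>0$ there is a Borel set $B$ such that $B,TB,\dots,T^{n-1}B$ are disjoint and their union has measure greater than $1-\delta$.

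\subsection{$L^\infty$ rate distortion function}
Let $\xi$ be a random point with law $\mu$, and let $\zeta=(\zeta_0,\dots,\zeta_{n-1})$ be a random element of $X^n$. Call $j$ an \emph{error} if $d(T^j\xi,\zeta_j)\ge\ep$. Take the infimum of $I(\xi;\zeta)/n$ over all $n$ and all pairs whose expected number of errors is less than $\alpha n$. Its limit as $\alpha\to0^+$ is $\cR_{\mu,L^\infty}(\ep)$.

The mutual information $I$ and the relative entropy $\KL$ obey the following rules \cite[Chapters 2--4]{PW}.
\begin{itemize}
\item[(I1)] If $\nu_x$ is the law of $\zeta$ given $\xi=x$, then $I(\xi;\zeta)\le\int\KL(\nu_x\|\nu)\,d\mu(x)$ for every $\nu\in\cP(X^n)$, with equality when $\nu$ is the law of $\zeta$.
\item[(I2)] If $\nu'(\Omega)=1$, then $\KL(\nu'\|\nu)\ge-\log\nu(\Omega)$, with equality when $\nu'=\nu(\,\cdot\mid\Omega)$.
\item[(I3)] If $\omega$ takes finitely many values and $\zeta'$ is a measurable function of $(\zeta,\omega)$, then $I(\xi;\zeta')\le I(\xi;\zeta)+H(\omega)$.
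\end{itemize}

\section{Proof of Theorem~\ref{thm:rate}}\label{se:rate}

All costs in this section are at scale $r$, and $R_\mu$ stands for $R_\mu(r)$. The definition of cost gives
\begin{align}
\ell_{\nu\times\nu'}&=\ell_\nu+\ell_{\nu'}\circ T^m&&\text{if }\nu\in\cP(X^m),\ \nu'\in\cP(X^n),\label{eq:prod}\\
\ell_\nu&\le\ell_{\nu'}+\log(1/w)&&\text{if }\nu\ge w\nu',\ w>0.\label{eq:mix}
\end{align}
Fix a finite set $A$ whose open $r$-balls cover $X$, and put $a=\log\#A$. The uniform measure $u_n$ on $A^n$ has cost at most $na$ everywhere. In particular, $R_\mu\le a$.

\begin{lemma}\label{le:key}
Let $\mu\in\cP_T(X)$ and $s>R_\mu$. There are a bounded upper semicontinuous function $\varphi$ on $X$, a constant $c\ge0$ and measures $\nu_n\in\cP(X^n)$ such that
\[
\int\varphi\,d\mu<s\qquad\text{and}\qquad\ell_{\nu_n}\le\varphi_n+c\quad\text{on $X$, for all }n\ge1.
\]
\end{lemma}

\begin{proof}
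Choose $m$ and $\nu\in\cP(X^m)$ so that $\varphi=\ell_\nu/m$ has $\int\varphi\,d\mu<s$. By \eqref{eq:mix}, replacing $\nu$ by $(1-w)\nu+wu_m$ with a small $w>0$ preserves this inequality and makes $\varphi$ bounded. Since the balls are open, Fatou's lemma shows that $x\mapsto\nu(\Omega_m(x,r))$ is lower semicontinuous. So $\varphi$ is upper semicontinuous.

Fix $n$ and $0\le i<m$. The blocks $[j,j+m)\subset[0,n)$ with $j\equiv i\pmod m$ cover all but fewer than $2m$ of the times $0,\dots,n-1$. Put $\nu$ on each block and $u_1$ on each remaining time. By \eqref{eq:prod}, and since $\varphi\ge0$, the product measure has cost at most
\[
2ma+m\sum_{\substack{0\le j<n\\ j\equiv i\ (\mathrm{mod}\ m)}}\varphi\circ T^j.
\]
Let $\nu_n$ be the average of these $m$ product measures. By \eqref{eq:mix}, $\ell_{\nu_n}-\log m$ is at most each of the $m$ bounds, hence at most their average $2ma+\varphi_n$. Take $c=2ma+\log m$.
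\end{proof}

\begin{proof}[Proof of $(a)$]
Apply Lemma~\ref{le:key}. The set $V=\{\eta\in\cP(X)\colon\int\varphi\,d\eta<s\}$ contains $\mu$, and it is open because $\varphi$ is bounded and upper semicontinuous. For $x\in X_{n,V}$ we have $\varphi_n(x)<ns$, so $\nu_n(\Omega_n(x,r))\ge e^{-ns-c}$. The boxes of $(n,2r)$-separated points are disjoint, so $S(X_{n,V},n,2r)\le e^{c}e^{ns}$.
\end{proof}

\begin{proof}[Proof of $(b)$]
Take any $s>R_\mu$ and apply Lemma~\ref{le:key}. Let $1\le\#E\le e^{nt}$ and $Y=B_n(E,r)$. The uniform measure on the segments $(x,Tx,\dots,T^{n-1}x)$, $x\in E$, has cost at most $nt$ on $Y$. By \eqref{eq:mix}, its average with $\nu_n$ has cost at most $nt+\log2$ on $Y$, and at most $\varphi_n+c+\log2$ elsewhere. The definition of $R_\mu$ now gives
\[
R_\mu\le t\,\mu(Y)+\int_{X\setminus Y}\frac{\varphi_n}{n}\,d\mu+\frac{c+\log2}{n}
\le t\,\mu(Y)+s\,(1-\mu(Y))+\kappa_n,
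\]
where $\kappa_n=\|\varphi_n/n-\int\varphi\,d\mu\|_{L^1(\mu)}+(c+\log2)/n$. Therefore
\[
\mu(Y)\le\frac{s-R_\mu+\kappa_n}{s-t}.
\]
The number $\kappa_n$ does not depend on $E$, and it tends to $0$ by Birkhoff's theorem. Let $n\to\infty$, and then let $s$ decrease to $R_\mu$.
\end{proof}

\begin{proof}[Proof of $(c)$]
The map $\mu\mapsto R_\mu$ is upper semicontinuous on $\cP_T(X)$. Indeed, if $R_\mu<s$ and $V$ is as in the proof of $(a)$, then every invariant $\eta\in V$ has $R_\eta\le\inf_n\frac1n\int(\varphi_n+c)\,d\eta<s$.

It is also convex. Let $R_\mu<s$ and $R_{\mu'}<s'$, and take $\nu_n$ and $\nu'_n$ from Lemma~\ref{le:key}. By \eqref{eq:mix}, the cost of $(\nu_n+\nu_n')/2$ has $\mu$-integral at most $ns+O(1)$ and $\mu'$-integral at most $ns'+O(1)$. Hence $R_{\lambda\mu+(1-\lambda)\mu'}\le\lambda s+(1-\lambda)s'$ for $0\le\lambda\le1$.

By Bauer's principle, the rate is maximal at some ergodic $\mu$. Let $s>R_\mu$. Then item $(a)$ applies, with this $s$, to every invariant measure, and finitely many of the resulting open sets $V_1,\dots,V_q$ cover $\cP_T(X)$. For all large $n$ we have $X=\bigcup_iX_{n,V_i}$, since otherwise empirical measures would accumulate on an invariant measure outside $\bigcup_iV_i$. Thus $S(X,n,2r)=O(e^{ns})$, and $h_{2r}\le s$. Let $s$ decrease to $R_\mu$.
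\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{se:main}

\subsection{The variational principles}
We first record two bounds, valid for every $\mu\in\cP(X)$. The first is
\begin{equation}\label{eq:up}
\overline Q_\mu(D,\ep)\le h_{\ep/4}\qquad\text{for }0<\ep\le1.
\end{equation}
It follows from Lemma~\ref{le:D} applied to a largest $(n,\ep/4)$-separated set, with $r=\ep/2$ and hence $\delta=0$. The second is
\begin{equation}\label{eq:low}
\underline Q_\mu(D,\ep)\ge R_\eta(r)\qquad\text{if }\eta\in\cE_T(X),\ \ \mu\ge w\eta,\ \ 0<r\le1,\ \ 0<\ep<wr.
\end{equation}
To see it, let $t<R_\eta(r)$. By Theorem~\ref{thm:rate}$(b)$, for large $n$ every set $E$ with $\#E\le e^{nt}$ satisfies
\[
\mu(X\setminus B_n(E,r))\ge w\,\eta(X\setminus B_n(E,r))>\ep/r.
\]
By Lemma~\ref{le:D}, no measure on such a set is within $\ep$ of $\mu$. So $Q_{\mu,D_n}(\ep)>e^{nt}$, which proves \eqref{eq:low}.

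\begin{proof}[Proof of $(b)$]
Let $\ep\le1/2$. Theorem~\ref{thm:rate}$(c)$ and \eqref{eq:low}, with $r=2\ep$ and $w=1$, give an ergodic $\eta$ with $\underline Q_\eta(D,\ep)\ge h_{4\ep}$. Together with \eqref{eq:up}, this yields
\[
h_{4\ep}\le\sup_{\mu\in\cE_T(X)}Q_\mu(D,\ep)\le\sup_{\mu\in\cP_T(X)}Q_\mu(D,\ep)\le h_{\ep/4}.
\]
Divide by $\log(1/\ep)$ and take upper or lower limits.
\end{proof}

\begin{proof}[Proof of $(c)$ and $(d)$]
By Theorem~\ref{thm:rate}$(c)$, there are ergodic measures $\eta_k$ with $R_{\eta_k}(2^{-k})\ge h_{2^{1-k}}$. Put
\[
\mu_*=\sum_{k\ge1}\frac{\eta_k}{k(k+1)}\in\cP_T(X),
\]
and let $\mu\in\cP_T(X)$ satisfy $\mu\ge\lambda\mu_*$ for some $\lambda>0$. Fix $0<\theta<1$. Given $0<\ep<1$, choose $k\ge1$ with $2^{1-k}\le\ep^\theta<2^{2-k}$. Then $2^{-k}>\ep^\theta/4$ and $k=O(\log(1/\ep))$, so
\[
\ep<\frac{\lambda}{k(k+1)}\,2^{-k}
\]
once $\ep$ is small. By \eqref{eq:low}, with $\eta=\eta_k$ and $r=2^{-k}$,
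\[
Q_\mu(D,\ep)\ge h_{2^{1-k}}\ge h_{\ep^\theta}\qquad\text{for all small }\ep.
\]
So the upper and lower limits of $Q_\mu(D,\ep)/\log(1/\ep)$ are at least $\theta\,\umdim_M(X,d,T)$ and $\theta\,\lmdim_M(X,d,T)$ respectively, whether these are finite or not. Let $\theta\to1$. The reverse inequalities hold for every measure by \eqref{eq:up}. Hence $\mu$ attains the maxima in both versions of $(c)$.

This applies to $\mu=\lambda\mu_*+(1-\lambda)\eta$ for all $\eta\in\cP_T(X)$ and $0<\lambda\le1$. Such measures are dense in $\cP_T(X)$, and there are uncountably many of them if some $\eta$ differs from $\mu_*$. This proves $(d)$.
\end{proof}

\subsection{Ergodic measures}\label{sse:ergodic}
Both versions of item $(a)$ follow from the next proposition after division by $\log(1/\ep)$.

\begin{proposition}
Let $\mu\in\cE_T(X)$ and $0<\ep\le1/3$. If $F\in\cD$, or if $F(\mu,\ep)=Q_\mu(D,\ep)$, then
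\[
R_\mu(3\ep)\le F(\mu,\ep)\le R_\mu(\ep/8).
\]
\end{proposition}

\begin{proof}
Fix $t<R_\mu(3\ep)$ and $s>R_\mu(\ep/8)$. We must show that $t\le F(\mu,\ep)\le s$.

For the upper bounds, take $V$ and $C$ from Theorem~\ref{thm:rate}$(a)$ with $r=\ep/8$, and put $G_n=X_{n,V}$. Then
\begin{equation}\label{eq:U}
S(G_n,n,\ep/4)\le Ce^{ns}.
\end{equation}
So $G_n$ is covered by the closed $d_n$-balls of radius $\ep/4$ around a set $E_n$ with $\#E_n\le Ce^{ns}$. Let $\cG_n$ be a Borel partition of $G_n$ into at most $Ce^{ns}$ sets, each inside one of these balls. By Birkhoff's theorem, almost every point lies in $G_n$ for all large $n$. In particular, $\mu(G_n)\to1$.

For the lower bounds, Theorem~\ref{thm:rate}$(b)$ gives $\gamma_n\to0$ such that
\begin{equation}\label{eq:L}
\#E\le e^{nt}\ \Longrightarrow\ \mu(B_n(E,3\ep))\le\gamma_n.
\end{equation}
Writing $\mu^*$ for outer measure and taking for $E$ a largest separated subset of $Z\subset X$, we get
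\begin{equation}\label{eq:LS}
S(Z,n,2\ep)\le e^{nt}\ \Longrightarrow\ \mu^*(Z)\le\gamma_n.
\end{equation}

\smallskip\noindent\emph{Quantization.}
The lower bound is \eqref{eq:low} with $w=1$ and $r=3\ep$. Lemma~\ref{le:D}, with $E=E_n$ and $r=\ep/2$, gives $Q_{\mu,D_n}(\ep)\le Ce^{ns}$ for large $n$.

\smallskip\noindent\emph{Katok and Shapira.}
A $d_n$-ball of radius $\ep$ lies in one of radius $3\ep$, and so does a member of $\cU^n$ when $\diam\cU\le\ep$. Thus \eqref{eq:L} gives the lower bounds for every $\delta$. The inclusion $G_n\subset B_n(E_n,\ep)$ gives the upper bound for the Katok entropies. Next, cover $X$ by finitely many open balls of radius $\ep/4$, and double their radii to obtain $\cU$. Then $\diam\cU\le\ep$, and each member of $\cG_n$ lies in a member of $\cU^n$. This gives the upper bound for the Shapira entropy.

\smallskip\noindent\emph{Brin--Katok.}
The members of $\cG_n$ of measure less than $n^{-2}e^{-ns}$ have total measure at most $Cn^{-2}$. By the Borel--Cantelli lemma, almost every $x$ has $\mu(B_n(x,\ep))\ge n^{-2}e^{-ns}$ for all large $n$, which gives the upper bound. The set $Z_n=\{x\colon\mu(B_n(x,\ep))\ge e^{-nt}\}$ has $S(Z_n,n,2\ep)\le e^{nt}$, because the $\ep$-balls around separated points are disjoint. By \eqref{eq:LS}, $\mu(Z_n)\to0$. So almost every $x$ lies outside $Z_n$ for infinitely many $n$, which gives the lower bound.

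\smallskip\noindent\emph{Pfister--Sullivan.}
The upper bound follows from \eqref{eq:U}. The lower bound follows from \eqref{eq:LS}, since $\mu(X_{n,V'})\to1$ for every open neighborhood $V'$ of $\mu$.

\smallskip\noindent\emph{Packing.}
The union of the sets $Z_k=\bigcap_{n\ge k}G_n$ has full measure. By \eqref{eq:U}, a disjoint family of closed $\ep$-balls centered in $Z_k$ has at most $Ce^{ns}$ balls of each order $n\ge k$. So $\Pi^b(Z_k)\le\lim_N\sum_{n\ge N}Ce^{n(s-b)}=0$ for $b>s$, which gives the upper bound. Conversely, any countable family whose union has positive measure has a member $Z$ with $\mu^*(Z)>0$. By \eqref{eq:LS}, for all large $n$ there are more than $e^{nt}$ disjoint closed $d_n$-balls of radius $\ep$ centered in $Z$. So $\Pi^b(Z)\ge1$ for $0\le b\le t$, which gives the lower bound.

\smallskip\noindent\emph{R\'enyi.}
Let $\diam P\le\ep$. For each nonempty $Y\in P^n$, give mass $\mu(Y)$ to the orbit segment of one point of $Y$. The resulting measure on $X^n$ has cost at most $-\log\mu(Y)$ on $Y$ at scale $3\ep$. Hence $nR_\mu(3\ep)\le H_\mu(P^n)$, which gives the lower bound.

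If $\mu$ has an atom, it is carried by a periodic orbit, and $h_\mu(P)=0$ for all $P$. Otherwise, fix a finite Borel partition $P_0$ with $\diam P_0\le\ep$, a number $\delta>0$, and $n$ with $\mu(G_n)>1-\delta$. Take a Rokhlin tower of height $n$ and measure greater than $1-\delta$. One of its levels meets $G_n$ in a set $B$ with $\mu(B)>(1-2\delta)/n$. The sets $B,\dots,T^{n-1}B$ are disjoint, so $\mu(B)\le1/n$, and the complement $W$ of their union has $\mu(W)<2\delta$.

Refine the partition $P_1=\{B,W,X\setminus(B\cup W)\}$ to $P_2$ by cutting $B$ along $\cG_n$ and $W$ along $P_0$. Let $P$ consist of the pieces of $W$ and the images of the pieces of $B$ under $T^j$, $0\le j<n$. Then $\diam P\le\ep$, and $P$ is coarser than $\bigvee_{j=0}^{n-1}T^jP_2$. Therefore
\[
h_\mu(P)\le h_\mu(P_2)\le H_\mu(P_2)\le H_\mu(P_1)+\frac1n\log(Ce^{ns})+2\delta\log\#P_0.
\]
The right side is arbitrarily close to $s$ when $\delta$ is small and $n$ is large.

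\smallskip\noindent\emph{Rate distortion.}
We show that $\cR_{\mu,L^\infty}(\ep)=R_\mu(\ep)$, taking costs at scale $\ep$. Given $\nu\in\cP(X^n)$ with $\int\ell_\nu\,d\mu<\infty$, let $\zeta$ have law $\nu(\,\cdot\mid\Omega_n(x,\ep))$ given $\xi=x$. There are no errors, and $I(\xi;\zeta)\le\int\ell_\nu\,d\mu$ by (I1) and (I2). Thus $\cR_{\mu,L^\infty}(\ep)\le R_\mu(\ep)$.

Conversely, let $(\xi,\zeta)$ have fewer than $\alpha n$ expected errors, with $\alpha\le1/2$. Fix a finite ordered set $A$ whose open $\ep$-balls cover $X$. If $j$ is an error, let $\omega_j$ be the first point of $A$ in $B(T^j\xi,\ep)$. Otherwise let $\omega_j$ be a blank symbol. The function
\[
\beta(q)=-q\log q-(1-q)\log(1-q)+q\log\#A
\]
is concave, and increasing on $[0,1/2]$. So $H(\omega)\le\sum_j\beta\big(\mathbb P(j\text{ is an error})\big)\le n\beta(\alpha)$. Replacing $\zeta_j$ by $\omega_j$ at each error gives $\zeta'\in\Omega_n(\xi,\ep)$. If $\nu$ is the law of $\zeta'$, then (I1)--(I3) give
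\[
nR_\mu(\ep)\le\int\ell_\nu\,d\mu\le I(\xi;\zeta')\le I(\xi;\zeta)+n\beta(\alpha).
\]
Divide by $n$, take the infimum over $n$ and $(\xi,\zeta)$, and let $\alpha\to0^+$. This gives $R_\mu(\ep)\le\cR_{\mu,L^\infty}(\ep)$, and completes the proof of the proposition and of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
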